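\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Derivation of ideal Hall-MHD]{Ideal Hall magnetohydrodynamics as a limit of the two-fluid Euler--Maxwell system}
\author{Claude}
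\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the three-dimensional compressible Hall-MHD equations, without viscosity or resistivity, from the frictionless two-fluid Euler--Maxwell system. The electron mass and the inverse speed of light may tend to zero at unrelated rates. For large well-prepared data, we prove existence and convergence with a rate on any compact time interval on which the limiting solution is smooth, its magnetic field lines escape to infinity and its current is subsonic. Every such solution is attained, and it belongs to a family of exact two-fluid solutions which is smooth in both parameters through zero. Earlier derivations retain either dissipation or the inertia of the electrons. The main step is a parameter-independent estimate for the linearized flow, based on a matrix integrating factor constructed along the field lines.
\end{abstract}

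\maketitle
\tableofcontents

\section{Introduction}
This article concerns the motion of a plasma of ions and electrons in $\R^3$. The ion and electron densities $n,N$, their velocities $u,v$ and the electromagnetic field $(E,B)$ satisfy the conservation laws and Maxwell equations
\begin{equation}\label{maxwell}
\begin{cases}
\partial_tn+\dv(nu)=0, & \partial_tN+\dv(Nv)=0,\\
\partial_tB+\curl E=0, & \gamma^2\partial_tE-\curl B=Nv-nu,\\
\dv B=0, & \gamma^2\dv E=n-N,
\end{cases}
\end{equation}
together with the momentum equations
\begin{equation}\label{momentum}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla h_i(n)-E-u\times B=0,\\
\epsilon^2(\partial_tv+v\cdot\nabla v)+\nabla h_e(N)+E+v\times B=0.
\end{cases}
\end{equation}
The enthalpies $h_i,h_e$ are smooth functions on $(0,\infty)$ with positive derivatives. The unit of length is the ion skin depth, $\epsilon^2$ is the electron to ion mass ratio, and $\gamma$ is the ratio of the Alfv\'en speed to the speed of light. In these units $\gamma$ also measures the Debye length. We write $\mu=(\epsilon,\gamma)$.

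Both parameters are small in most plasmas. When $\mu=0$, three of the unknowns are determined by the others,
\begin{equation}\label{ohm}
N=n,\qquad v=u-\frac{\curl B}{n},\qquad E=-v\times B-\nabla h_e(n),
\end{equation}
and \eqref{maxwell}--\eqref{momentum} reduces to the \emph{ideal Hall-MHD system}
\begin{equation}\label{hall}
\begin{cases}
\partial_tn+\dv(nu)=0,\\
\partial_tu+u\cdot\nabla u+\nabla(h_i+h_e)(n)=n^{-1}\curl B\times B,\\
\partial_tB=\curl(u\times B)-\curl(n^{-1}\curl B\times B),\qquad \dv B=0.
\end{cases}
\end{equation}
This model goes back to Lighthill \cite{Li}. Formal derivations from two-fluid and kinetic equations were given by Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL} and by Jang and Masmoudi \cite{JM}. In a related scaling, Burby \cite{Bu} constructed a formal slow manifold for the two-fluid system to all orders. Our aim is to prove that solutions of \eqref{maxwell}--\eqref{momentum} do converge to solutions of \eqref{hall}.
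\medskip

The rigorous results known to us keep one of two regularizing mechanisms. The first is dissipation. Peng, Wang and Xu \cite{PWX} start from an incompressible viscous and resistive model in which $\epsilon$ has already been set to zero. Assuming the existence of weak solutions with certain uniform bounds, they obtain viscous resistive Hall-MHD as $\gamma\to0$. The second mechanism is electron inertia. Quasineutral limits with fixed ions and fixed electron mass are justified in \cite{BMP,PW,GIRR}. The work closest to ours is that of Besse and Cheverry \cite{BC}, who derive incompressible extended MHD from the frictionless two-fluid system, again at fixed electron mass.

When both mechanisms are absent, the Hall term in \eqref{hall} is a quasilinear term of second order. It supports whistler waves, whose dispersion relation
\begin{equation}\label{whistler}
\omega=\pm(Y\cdot\xi)|\xi|,\qquad Y:=B/N,
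\end{equation}
is not elliptic. Without hypotheses on the magnetic field, the Cauchy problem for non-resistive Hall models can be ill-posed, as was shown by Chae and Weng \cite{CW} and by Jeong and Oh \cite{JO1}. The first positive result is also due to Jeong and Oh \cite{JO2}. They prove local well-posedness for electron MHD, in which the ions are at rest, when $B$ is asymptotically uniform and all bicharacteristics of \eqref{whistler} escape to infinity. They also announce an extension to incompressible Hall-MHD, and name the rigorous derivation of such models as an expected use of this theory.
\medskip

Well-posedness of the limit is not enough for a derivation, since one needs estimates for \eqref{maxwell}--\eqref{momentum} which are uniform in $\mu$. The classical theory of singular limits \cite{KM,BK,Sch} and its extension to two small parameters \cite{CJS} treat large terms with constant coefficients. Here the electrons gyrate at the frequency $\epsilon^{-2}|B|$, which depends on the solution. A derivative falling on $B$ produces an error of size $\epsilon^{-2}$ in the standard energy estimate. This is the two-fluid counterpart of the loss of a derivative in the energy estimate for \eqref{hall}.

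For dispersive equations, such a loss can be removed by an integrating factor obtained by solving a transport equation along a nontrapping flow. This technique was developed by Doi \cite{Doi} and by Kenig, Ponce, Rolvung and Vega \cite{KPRV}, among others. Jeong and Oh \cite{JO2} and Pineau and Taylor \cite{PT} showed that it works for non-elliptic operators whose coefficients have little more than integrable decay along the flow. We use an integrating factor of this kind, but ours is a matrix which depends on $(t,x)$ alone and is transported along the magnetic field lines. Its columns are vector fields which commute with the whole singular part of the linearized system. As a result, we never have to separate the various fast waves of the plasma.

\subsection{Statements of the results}
Let $\cH$ be the space of functions on $\R^3$, and $\cX$ the space of functions on $[0,T]\times\R^3$, for which all the norms
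\[
\|f\|_{\cH^k}:=\|\langle x_3\rangle f\|_{H^k(\R^3)},\qquad\text{respectively}\qquad \|f\|_k:=\|\langle x_3\rangle f\|_{H^k((0,T)\times\R^3)},
\]
are finite. A \emph{state} is a function
\[
U=(n,nu,N,Nv,E,B)\in U_\infty+\cX,\qquad U_\infty:=(1,0,1,0,0,\ez),
\]
with $n,N>0$. All solutions in this paper are states. Solutions of \eqref{hall} are identified through \eqref{ohm} with solutions of \eqref{maxwell}--\eqref{momentum} for $\mu=0$.

\begin{definition}
A bounded smooth vector field on $\R^3$ is \emph{nontrapping} if each of its integral curves satisfies $|x(s)|\to\infty$ as $s\to\pm\infty$. A state is \emph{admissible} if $B(t)$ is nontrapping for every $t$ and the current is \emph{subsonic}, meaning that at every point
\begin{equation}\label{subsonic}
|u-v|^2<nh_i'(n).
\end{equation}
\end{definition}

The right-hand side of \eqref{subsonic} is the square of the sound speed of the ion fluid. For solutions of \eqref{hall}, the condition reads $|\curl B|^2<n^3h_i'(n)$.

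We prepare the two-fluid data according to the bounded derivative principle of \cite{BK}. Let $\epsilon,\gamma>0$, and let $U^\mu_0\in U_\infty+\cH$ have positive densities and satisfy the last line of \eqref{maxwell}. The equations then determine the time derivatives $U_j^\mu=\partial_t^jU|_{t=0}\in\cH$ for $j\geq1$.

\begin{definition}
A family of such data, indexed by a subset of $(0,1)^2$ which accumulates at $0$, is \emph{well-prepared} if $U^\mu_0-U_\infty$ and each $U_j^\mu$, $j\geq 1$, are bounded in $\cH$ uniformly in $\mu$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $U^*$ be an admissible solution of \eqref{hall} on $[0,T]$. Let $U_0^\mu$ be a well-prepared family such that, for every $k$,
\[
\eta_k(\mu):=\epsilon^2+\gamma^2+\|(n_0^\mu,u_0^\mu,B_0^\mu)-(n^*,u^*,B^*)(0)\|_{\cH^k}\to0\quad\text{as }\mu\to0.
\]
Then for all sufficiently small $\mu$, the smooth solution $U^\mu$ of \eqref{maxwell}--\eqref{momentum} with data $U_0^\mu$ exists on $[0,T]$. For every $k$ there are $k'$ and $C$ such that, for small $\mu$,
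\[
\|U^\mu-U^*\|_k\leq C\eta_{k'}(\mu).
\]
\end{theorem}

The next theorem shows that suitable data exist for every $U^*$. It also shows that, for these data, the singular limit behaves like a regular perturbation.

\begin{theorem}\label{slow}
Let $U^*$ be an admissible solution of \eqref{hall} on $[0,T]$. There is a $C^\infty$ map $\mu\mapsto U^\mu$ from a neighborhood of $0\in\R^2$ into $U_\infty+\cX$, even in $\epsilon$ and in $\gamma$, such that $U^0=U^*$ and $U^\mu$ solves \eqref{maxwell}--\eqref{momentum} on $[0,T]$. In particular, $U^\mu$ has a full asymptotic expansion in powers of $\epsilon^2$ and $\gamma^2$, and for small $\epsilon,\gamma>0$ the data $U^\mu(0)$ are well-prepared with $\eta_k(\mu)=O(\epsilon^2+\gamma^2)$.
\end{theorem}

The same linear estimate supplies the limiting solutions.

\begin{proposition}\label{lwp}
Let $(n_0-1,u_0,B_0-\ez)\in\cH$ with $n_0>0$, $\dv B_0=0$, $B_0$ nontrapping and $|\curl B_0|^2<n_0^3h_i'(n_0)$. Then for some $T>0$, \eqref{hall} has a unique solution on $[0,T]$ with these data, and it is admissible.
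\end{proposition}

If the ions are held fixed, no condition on the current is needed.

\begin{theorem}\label{emhd}
Fix a positive $n\in1+\cH$, set $u=0$ and delete the first equation in \eqref{momentum}. Then the three results above hold with \eqref{subsonic} removed from the hypotheses and from the definition of admissibility, and with \eqref{hall} replaced by the electron MHD system
\[
\partial_tB+\curl(n^{-1}\curl B\times B)=0,\qquad\dv B=0.
\]
\end{theorem}

\begin{remark}
The data need not be close to $U_\infty$. For example, take any $n_0>0$ and $u_0$, and let $\tilde B$ be the push-forward of $\ez$ by any compactly supported volume preserving diffeomorphism. Then $B_0(x)=\tilde B(x/\lambda)$ satisfies the hypotheses of Proposition \ref{lwp} for large $\lambda$.
\end{remark}

\begin{remark}
A solution of \eqref{hall} satisfies $\partial_tY+[v,Y]=0$, so the flow of $v$ maps field lines to field lines. Hence nontrapping only has to be checked at $t=0$, and Theorems \ref{main} and \ref{slow} apply as long as $U^*$ stays in our class and satisfies \eqref{subsonic}. Field lines are the projections of those bicharacteristics of \eqref{whistler} on which $Y\cdot\xi=0$. In contrast to \cite{JO2}, we assume nothing about the other bicharacteristics. On the other hand, \cite{JO2} allows much rougher data.
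\end{remark}

\begin{remark}
We do not treat ill-prepared data, which excite plasma and cyclotron oscillations. Condition \eqref{subsonic} is of the type used in plasma physics to exclude two-stream instabilities. We do not claim that it is optimal.
\end{remark}

\subsection{Organization of the paper}
Section \ref{prelim} collects the functional setting and some standard tools, and Section \ref{overview} outlines the argument. In Section \ref{lines} we study the field line flow and construct the integrating factor. In Section \ref{linear} we state the main linear estimate and reduce it to an unweighted a priori bound. The two components of this bound are proved in Sections \ref{energy} and \ref{vorticity} and combined in Section \ref{combine}. Section \ref{nonlinear} contains the proofs of the nonlinear results.

\section{Preliminaries}\label{prelim}
Throughout, $\partial$ stands for any of the four space-time derivatives, with $\partial_0=\partial_t$, while $\nabla$ is the spatial gradient. The pairing $\langle\cdot,\cdot\rangle$ is that of $L^2(\R^3)$.

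\subsection{Function spaces}
We write $|f|_{k,t}$ for the norm of $H^k((0,t)\times\R^3)$, and $|f|_k:=|f|_{k,T}$. A function is \emph{flat} if all its derivatives vanish at $t=0$. The flat elements of $H^\infty((0,T)\times\R^3)$ and of $\cX$ form the spaces $H_0^\infty$ and $\cX_0$. A flat function extends by zero to negative times. Consequently, the interpolation inequalities between the norms $|f|_{k,t}$ hold on $H_0^\infty$ with constants independent of $t$.

We fix a smooth cutoff $\chi$ which equals $1$ on $[-1,1]$ and is supported in $(-2,2)$.

\begin{lemma}\label{borel}
\textup{(i)} If $f\in\cX_0$, then $\chi(t/\delta)f\to0$ in $\cX_0$ as $\delta\to0$.

\textup{(ii)} Given $f_0,f_1,\ldots\in\cH$, an integer $K$ and $\eta>0$, there is $f\in\cX$ with $\partial_t^jf(0)=f_j$ for all $j$ and $\|f\|_K\leq C_{K,T}\sum_{j\leq K}\|f_j\|_{\cH^K}+\eta$.
\end{lemma}
\begin{proof}
Part (i) follows from Taylor's formula. For (ii), take
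\[
f=\sum_{j\leq K}\frac{t^j}{j!}f_j+\sum_{j>K}\chi(t/\delta_j)\frac{t^j}{j!}f_j,
\]
where $\delta_j$ is so small that the $j$th term has $\|\cdot\|_j$ norm at most $2^{-j}\eta$.
\end{proof}

\subsection{Tame differential operators}
In Sections \ref{lines}--\ref{combine} we fix an admissible state $U^*$, which need not solve any equation, and consider
\[
U\in\cU:=\{U:\|U-U^*\|_7<\delta_0\},\qquad|\mu|<\delta_0,
\]
with $\delta_0=\delta_0(U^*)<1$ small. Implicit constants may depend on $U^*$, $T$ and the number of derivatives, but never on $U$ or $\mu$. Elements of $\cX$ tend to zero uniformly as $|x|\to\infty$, so we may assume that
\begin{equation}\label{uniform}
n\gtrsim 1,\qquad N\gtrsim 1,\qquad nh_i'(n)-|u-v|^2\gtrsim1,\qquad|\gamma v|\leq\tfrac12.
\end{equation}
Set
\[
M_k:=1+\|U-U_\infty\|_{k+5}.
\]
Then $M_2\lesssim1$. By interpolation, $M_k$ is logarithmically convex in $k$ up to constants, and in particular $M_jM_k\lesssim M_{j+k}$. The Sobolev and Moser inequalities give $\|c\|_{C^p}\lesssim M_p$ for any smooth function $c$ of $(\mu,U,\partial U,\partial^2U)$. They also give $\|Y-\ez\|_{k+5}\lesssim M_k$.

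Let $\cO_k$ be the class of matrix differential operators
\[
\sum_{|\alpha|\leq k}c_\alpha\partial^\alpha,\qquad \|c_\alpha\|_{C^p}\lesssim M_{p+k-|\alpha|}\quad\text{for all }p,
\]
and let $\cO_k'\subset\cO_k$ consist of those with no terms of order $k$. We use the same symbols for unspecified members of these classes. Both classes increase with $k$, and
\[
\cO_k\subset\cO_{k+1}',\qquad \cO_j\cO_k\subset\cO_{j+k}.
\]

\begin{lemma}\label{tame}
For $f\in H_0^\infty$ and $0<t\leq T$,
\[
|\cO_kf|_{0,t}\lesssim|f|_{k,t}+M_k|f|_{0,t},\qquad |\cO_{k+1}'f|_{0,t}\lesssim|f|_{k,t}+M_{k+1}|f|_{0,t}.
\]
\end{lemma}
\begin{proof}
The case $k=0$ is clear. For $0\leq l\leq k$ and $r\in\{0,1\}$, interpolation gives
\[
M_{k+r-l}|f|_{l,t}\lesssim(M_r|f|_{k,t})^{l/k}(M_{k+r}|f|_{0,t})^{1-l/k}.\qedhere
\]
\end{proof}

We will also use the basic transport estimate in the following form.

\begin{lemma}\label{transport}
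Let $S$ be a symmetric matrix function with $S\gtrsim1$, and let $X$ be a spatial vector field, with $\|(S,X)\|_{C^1}\lesssim1$. Suppose that $\psi,r\in H_0^\infty$ satisfy $\langle(\partial_t+X\cdot\nabla)\psi-r,S\psi\rangle=0$ at each time. Then $\|\psi(t)\|_{L^2}\lesssim|r|_{0,t}$.
\end{lemma}
\begin{proof}
Apply Gr\"onwall's inequality to the identity
\[
\tfrac{d}{dt}\langle\psi,S\psi\rangle=2\langle r,S\psi\rangle+\langle\psi,(\partial_tS+X\cdot\nabla S+S\dv X)\psi\rangle.\qedhere
\]
\end{proof}

\subsection{Lie derivatives}\label{lie}
We identify scalar functions on $\R^3$ with differential forms of degree $0$ or $3$, and vector fields with forms of degree $1$ or $2$. The exterior derivative is then $\nabla$, $\curl$ or $\dv$. Let $Z=c\partial_t+X\cdot\nabla$, where $c$ is constant and $X=X(t,x)$. The Lie derivative along $Z$ is
\[
\cL_Zf=c\partial_tf+\begin{cases}
X\cdot\nabla f&\text{in degree }0,\\
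\nabla(X\cdot f)-X\times\curl f&\text{in degree }1,\\
X\dv f-\curl(X\times f)&\text{in degree }2,\\
\dv(fX)&\text{in degree }3.
\end{cases}
\]
In each degree, $\cL_Z-Z$ is multiplication by a matrix which is linear in $\nabla X$. We need two standard facts. First, $\cL_Z$ commutes with the exterior derivative. Second, the contraction of a $2$-form $f$ with a spatial vector field $Y=Y(t,x)$ is the $1$-form $f\times Y$, and
\begin{equation}\label{leibniz}
\cL_Z(f\times Y)=(\cL_Zf)\times Y+f\times[Z,Y].
\end{equation}

\subsection{The Nash--Moser theorem}
We follow the terminology of Hamilton \cite{Ham}. A map $\Theta$ between graded Fr\'echet spaces is \emph{tame} if it is continuous and, near each point, $\|\Theta(x)\|_k\leq C_k(1+\|x\|_{k+r})$ for some $r$ and all large $k$. It is \emph{smooth tame} if it is smooth and all its derivatives are tame.

\begin{theorem}[{\cite[Theorems II.3.1.1 and III.1.1.1]{Ham}}]\label{NM}
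Let $F$ be a tame Fr\'echet space and $\Theta$ a smooth tame map from an open subset of $F$ to $F$. Suppose that $D\Theta(x)$ is invertible for every $x$ and that $(x,y)\mapsto D\Theta(x)^{-1}y$ is tame. Then each point has a neighborhood which $\Theta$ maps bijectively onto an open set, with smooth inverse.
\end{theorem}

The space $H^\infty(\R^4)$ is tame, by a dyadic decomposition in frequency. Multiplication by $\langle x_3\rangle$ and Seeley's extension operator \cite{See} exhibit $\cX$ and $\cX_0$ as tame direct summands of it, so they are tame as well. By the Moser inequalities, nonlinear differential operators which are smooth functions of $(\mu,U,\partial U,\ldots)$ and vanish at $U_\infty$ define smooth tame maps into $\cX$.

\section{Overview of the proof}\label{overview}
\subsection{The linearized flow in the electron frame}
The equations \eqref{maxwell} are linear in $U$, and we solve them exactly by introducing two vector potentials. It remains to invert the linearization of \eqref{momentum} with bounds that are uniform in $\mu$. We can afford to lose a fixed number of derivatives in doing so.

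The natural energy controls the variations of $v$ and $E$ only with the weights $\epsilon$ and $\gamma$. Every term in which they appear without these weights must therefore cancel. To see the cancellation, we measure all fields and fluxes in the frame moving with the electrons. The linearized system then becomes
\begin{equation}\label{schematic}
\Lambda\cD V+LQ=\Lambda F,\qquad\Lambda Q=SV.
\end{equation}
Here $\cD$ is the Lie derivative along $\partial_t+v\cdot\nabla$, $\Lambda$ is a constant diagonal matrix with entries $1,\epsilon,\gamma$, $S$ is symmetric, and $L$ is skew-adjoint. Pairing with $Q$ gives an energy identity with no singular terms. Condition \eqref{subsonic} is what makes $S$ positive.

\subsection{The integrating factor}
The operator $L$ is built from the exterior derivative and contraction with $Y$. By \eqref{leibniz}, it commutes with $\cL_Z$ whenever $[Z,Y]=0$. This condition is a linear differential equation for $Z$ along the field lines. Nontrapping makes its coefficients integrable, so it has a bounded fundamental matrix with bounded inverse. We differentiate \eqref{schematic} along the four columns of this matrix. Commutators with $S$ and $\cD$ are harmless because, as in \cite{BK,Sch}, our norms give time and space derivatives equal weight.

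\subsection{The ion vorticity}
In the electron frame, the source $F$ contains the vorticity of the ions, which appears to cost one derivative. We recover this derivative from a transport equation for the curl of the generalized vorticity. The corresponding gain for the compressible Euler equations is due to Luk and Speck \cite{LS}.

\subsection{The nonlinear problem}
The uniform estimate lets us invert the linearized operator also when $\epsilon\gamma=0$. We can therefore treat $\mu$ as a variable in the Nash--Moser theorem and apply that theorem at $\mu=0$. All of our results follow from the resulting local inverse. For another use of Nash--Moser methods in singular perturbation problems, see \cite{TZ}.

\section{The field line flow}\label{lines}
By a \emph{field line} we mean an integral curve $x(s)$ of $Y(t,\cdot)=(B/N)(t,\cdot)$ at a fixed time $t$. It is a reparametrized integral curve of $B(t,\cdot)$. We first make nontrapping quantitative.

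\begin{lemma}\label{escape}
If $\delta_0$ is small, every $U\in\cU$ is admissible. Moreover, there is $R>0$, depending only on $U^*$, such that $Y^3\geq\frac12$ on the plane $\{x_3=-R\}$ and every field line crosses this plane exactly once. Along every field line,
\begin{equation}\label{integrable}
\int_\R|f(t,x(s))|\,ds\lesssim\|f\|_3,\qquad f\in\cX.
\end{equation}
\end{lemma}
\begin{proof}
Choose $R$ so that $|Y^*-\ez|\leq\frac14$ for $|x|\geq R$. For small $\delta_0$ we have $Y^3\geq\frac12$ in this region. Thus $\{x_3>R\}$ is invariant under the forward flow, and $\{x_3<-R\}$ under the backward flow.

A field line of $Y^*$ eventually stays in $\{|x|\geq R\}$ in both directions. It therefore satisfies
\begin{equation}\label{exit}
x_3(s_0)>R,\qquad x_3(-s_0)<-R
\end{equation}
for all large $s_0$. This is an open condition on $(t,x(0))$. By compactness, a single $s_0$ works for all $t\in[0,T]$ and $|x(0)|\leq R$. By continuous dependence, the same $s_0$ works for $Y$ if $Y-Y^*$ is uniformly small.

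It follows that any field line of $Y$ has $\dot x_3\geq\frac12$ outside a parameter interval of length $2s_0$. This proves nontrapping and the crossing property. It also gives
\[
\int_\R|f(t,x(s))|\,ds\leq2s_0\|f(t)\|_{L^\infty}+4\int_\R\sup_{x_1,x_2}|f(t,x)|\,dx_3\lesssim\|f(t)\|_{\cH^2}\lesssim\|f\|_3,
\]
by the Sobolev, Cauchy--Schwarz and trace inequalities.
\end{proof}

\begin{remark}\label{nearby}
The proof of nontrapping only used the uniform smallness of $Y-Y^*$. Hence an element of $U_\infty+\cX$ which has positive densities and is admissible at one time has the same properties at all nearby times.
\end{remark}

We can now construct the integrating factor.

\begin{proposition}\label{frame}
There are smooth vector fields $Z_\nu=\sum_{\lambda=0}^3Z_\nu^\lambda\partial_\lambda$, $0\leq\nu\leq3$, on $[0,T]\times\R^3$ such that each $Z_\nu^0$ is constant and $[Z_\nu,Y]=0$. The matrix $Z=(Z_\nu^\lambda)$ is invertible, and
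\[
\|Z\|_{C^k}+\|Z^{-1}\|_{C^k}\lesssim M_k,\qquad k\geq0.
\]
\end{proposition}
\begin{proof}
Regard $Y$ as a space-time vector field with $Y^0=0$, and let $A=(\partial_\kappa Y^\lambda)$ be its $4\times4$ Jacobian matrix. Define $Z$ by
\begin{equation}\label{Zeq}
Y\cdot\nabla Z=AZ,\qquad Z=I\quad\text{on }\Sigma:=[0,T]\times\{x_3=-R\}.
\end{equation}
By Lemma \ref{escape}, the flow of $Y$ is a diffeomorphism from $\Sigma\times\R$ onto $[0,T]\times\R^3$. Thus \eqref{Zeq} has a unique smooth solution, which is invertible. The equation says exactly that the columns of $Z$ commute with $Y$. The zeroth row of $A$ vanishes, so the zeroth row of $Z$ is constant.

We prove the bound for $Z$ by induction on $k$. For $k=0$ it follows from Gr\"onwall's inequality and \eqref{integrable}. Differentiating \eqref{Zeq}, we find for every $\alpha$ that
\begin{equation}\label{Zdiff}
|Y\cdot\nabla\partial^\alpha Z|\lesssim\sum_{l\leq|\alpha|}|\partial^{|\alpha|+1-l}Y|\,|\partial^lZ|.
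\end{equation}
Let $|\alpha|=k\geq1$. We first bound $\partial^\alpha Z$ on $\Sigma$. It vanishes there if $\alpha_3=0$. Otherwise write $\partial^\alpha=\partial_3\partial^\beta$. Since $Y^3\geq\frac12$ on $\Sigma$, the inequality \eqref{Zdiff} for $\beta$ and the induction hypothesis give
\[
|\partial_3\partial^\beta Z|\lesssim|\partial_1\partial^\beta Z|+|\partial_2\partial^\beta Z|+M_k\quad\text{on }\Sigma.
\]
A second induction, on $\alpha_3$, shows that $|\partial^kZ|\lesssim M_k$ on $\Sigma$.

Now integrate \eqref{Zdiff} along a field line, in either direction from $\Sigma$. By \eqref{integrable}, the integral of $|\partial^{k+1-l}Y|$ is $O(M_{k-l})$. The terms with $l<k$ therefore contribute $O(M_{k-l}M_l)=O(M_k)$. The term with $l=k$ has a coefficient whose integral is $O(1)$. Gr\"onwall's inequality gives $|\partial^kZ|\lesssim M_k$. The same argument applies to $Z^{-1}$, which solves $Y\cdot\nabla Z^{-1}=-Z^{-1}A$.
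\end{proof}

\section{The linearized two-fluid flow}\label{linear}
A solution of the linear system \eqref{maxwell} is determined by $J:=nu$, by $E$, and by the initial values $n_0$ and $B_0$. These may be prescribed freely subject to $\dv B_0=0$, and the remaining components are
\begin{equation}\label{complete}
\begin{aligned}
n&=n_0-\int_0^t\dv J\,dt',&B&=B_0-\int_0^t\curl E\,dt',\\
N&=n-\gamma^2\dv E,&Nv&=J+\gamma^2\partial_tE-\curl B.
\end{aligned}
\end{equation}
Write $E=-\partial_ta$ and $J=\partial_tq$. Then the flat solutions of \eqref{maxwell} are exactly the functions
\[
\Gamma_\mu\varphi:=\big(-\dv q,\ \partial_tq,\ \gamma^2\partial_t\dv a-\dv q,\ \partial_tq-\gamma^2\partial_t^2a-\curl\curl a,\ -\partial_ta,\ \curl a\big)
\]
with $\varphi=(a,q)$ flat. Let $\Phi_\mu(U)$ denote the pair of left-hand sides in \eqref{momentum}. The operator we have to invert is
\[
\cP=\cP_{\mu,U}:=D\Phi_\mu(U)\Gamma_\mu.
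\]
It belongs to $\cO_3$, and it is polynomial in $\mu$.

To write out the equation $\cP\varphi=G=(f,g)$, let $(\rho_i,w,\rho_e,z,e,b)$ be the variation of $(n,u,N,v,E,B)$ which corresponds to $\Gamma_\mu\varphi$. That is,
\[
\Gamma_\mu\varphi=(\rho_i,\ nw+\rho_iu,\ \rho_e,\ Nz+\rho_ev,\ e,\ b).
\]
Then
\begin{equation}\label{linmax}
\begin{cases}
\partial_t\rho_i+\dv(nw+\rho_iu)=0,\qquad\partial_t\rho_e+\dv(Nz+\rho_ev)=0,\\
\partial_tb+\curl e=0,\qquad\gamma^2\partial_te-\curl b=Nz+\rho_ev-nw-\rho_iu,\\
\dv b=0,\qquad\gamma^2\dv e=\rho_i-\rho_e,
\end{cases}
\end{equation}
and
\begin{align}
\partial_tw+u\cdot\nabla w+w\cdot\nabla u+\nabla(h_i'\rho_i)-e-u\times b-w\times B&=f,\label{linion}\\
\epsilon^2(\partial_tz+v\cdot\nabla z+z\cdot\nabla v)+\nabla(h_e'\rho_e)+e+v\times b+z\times B&=g,\label{linel}
\end{align}
where $h_i'=h_i'(n)$ and $h_e'=h_e'(N)$.

\begin{theorem}\label{linthm}
For $U\in\cU$ and $|\mu|<\delta_0$, including the case $\epsilon\gamma=0$, the operator $\cP:\cX_0\to\cX_0$ is invertible, and
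\begin{equation}\label{mainlin}
\|\cP^{-1}G\|_k\lesssim\|G\|_{k+6}+M_{k+8}\|G\|_6,\qquad k\geq0.
\end{equation}
If $G$ vanishes on $[0,t]$, then so does $\cP^{-1}G$.
\end{theorem}

\subsection{Reduction to an unweighted a priori bound}
The substance of Theorem \ref{linthm} lies in the following estimate.

\begin{proposition}\label{apriori}
If $\varphi\in H_0^\infty$ and $G=\cP\varphi$, then for $k\geq0$ and $0<t\leq T$,
\begin{equation}\label{unweighted}
|\varphi|_{k,t}\lesssim|G|_{k+2,t}+M_{k+2}|G|_{2,t}.
\end{equation}
\end{proposition}

\begin{lemma}
Proposition \ref{apriori} implies Theorem \ref{linthm}.
\end{lemma}
\begin{proof}
Injectivity and the last assertion of the theorem follow directly from \eqref{unweighted}. Let $G\in\cX_0$, and suppose first that $\epsilon\gamma\neq0$. The evolution equations in \eqref{linmax}--\eqref{linel} form a linear hyperbolic system with symmetrizer $\operatorname{diag}(h_i',n,h_e',\epsilon^2N,\gamma^2,1)$. Its solution with zero data lies in $H_0^\infty$. The quantities $\dv b$ and $\gamma^2\dv e-\rho_i+\rho_e$ are constant in time, so they vanish. Hence
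\begin{equation}\label{recover}
\varphi=\int_0^t(-e,\ nw+\rho_iu)\,dt'
\end{equation}
solves $\cP\varphi=G$. If $\epsilon\gamma=0$, approximate $\mu$ by parameters with nonzero entries, keeping $U$ and $G$ fixed. By \eqref{unweighted} the corresponding solutions are bounded in every $H^k$, and a weak limit is a solution in $H_0^\infty$.

To insert the weight, let $\omega_\lambda=\langle x_3\rangle/\langle\lambda x_3\rangle$ for $0<\lambda\leq1$. This function is bounded, and its derivatives of positive order are bounded uniformly in $\lambda$. Thus $[\cP,\omega_\lambda]\in\cO_2$ uniformly. By Lemma \ref{tame} and \eqref{unweighted},
\[
|\cP(\omega_\lambda\varphi)|_j\lesssim\|G\|_j+|\varphi|_{j+2}+M_{j+2}|\varphi|_0\lesssim\|G\|_{j+4}+M_{j+4}\|G\|_2.
\]
We use this with $j=k+2$ and $j=2$ in the estimate \eqref{unweighted} for $\omega_\lambda\varphi$. Letting $\lambda\to0$ gives $\varphi\in\cX_0$ and \eqref{mainlin}.
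\end{proof}

In the next three sections, $\varphi\in H_0^\infty$ and $G=(f,g)=\cP\varphi$ are fixed.

\section{The energy estimate in the electron frame}\label{energy}
\subsection{Symmetrization}
Let
\[
W:=u-v,\qquad\Omega:=B+\curl u,\qquad\sigma:=b+\curl w,\qquad\tilde e:=e-g.
\]
Thus $\Omega$ is the generalized vorticity of the ions and $\sigma$ is its variation. The shift of $e$ removes $g$ from the electron equation, where it would be paired with the uncontrolled quantity $z$. The enthalpies, fluxes and fields in the electron frame are
\begin{align*}
\theta_i&:=h_i'\rho_i+W\cdot w,&\theta_e&:=h_e'\rho_e,&e'&:=\tilde e+v\times b,\\
j_i&:=nw+\rho_iW,&j_e&:=Nz,&b'&:=b-\gamma^2v\times\tilde e.
\end{align*}
We collect the unknowns into two lists of differential forms,
\begin{align*}
V&:=(\rho_i,\ w,\ \rho_e,\ \epsilon z,\ \gamma\tilde e,\ b),&&\text{of degrees }(3,1,3,1,2,2),\\
Q&:=(\theta_i,\ j_i,\ \theta_e,\ j_e,\ e',\ b'),&&\text{of degrees }(0,2,0,2,1,1).
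\end{align*}
With $\Lambda:=\operatorname{diag}(1,1,1,\epsilon,\gamma,1)$, we have $\Lambda Q=SV$, where
\[
S=\begin{pmatrix}h_i'&W^T\\W&nI\end{pmatrix}\oplus\begin{pmatrix}h_e'&0\\0&NI\end{pmatrix}\oplus\begin{pmatrix}I&\gamma\,v\times\\-\gamma\,v\times&I\end{pmatrix}.
\]
The matrix $S$ is symmetric, and $S\gtrsim1$ by \eqref{uniform}. Both $S$ and $S^{-1}$ belong to $\cO_0$. Finally, let $\cD:=\cL_{\partial_t+v\cdot\nabla}$.

\begin{lemma}\label{symm}
We have $\Lambda\cD V+LQ=\Lambda F$, where
\[
LQ:=\begin{pmatrix}\dv j_i\\\nabla\theta_i-e'\\\dv j_e\\\nabla\theta_e+e'+j_e\times Y\\-\curl b'+j_i-j_e\\\curl e'\end{pmatrix},\qquad
F:=\begin{pmatrix}0\\W\times\sigma+w\times\Omega+f+g\\0\\\epsilon z\times\curl v\\-\gamma(\partial_tg+v\dv g)\\-\curl g\end{pmatrix}.
\]
The operator $L$ is formally skew-adjoint on $L^2(\R^3)$, and it commutes with each $\cL_{Z_\nu}$.
\end{lemma}
\begin{proof}
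The first and third rows are the continuity equations. For the second and fourth rows we use the identity
\begin{equation}\label{vecid}
u\cdot\nabla w+w\cdot\nabla u=\nabla(u\cdot w)-u\times\curl w-w\times\curl u.
\end{equation}
Since $u=v+W$ and $e+u\times b=e'+g+W\times b$, it turns \eqref{linion} into
\[
\cD w+\nabla\theta_i-W\times\curl w-w\times\Omega-e'-g-W\times b=f,
\]
which is the second row. The same identity for $(v,z)$ turns \eqref{linel} into
\[
\epsilon^2(\cD z-z\times\curl v)+\nabla\theta_e+e'+z\times B=0.
\]
This is the fourth row, because $z\times B=j_e\times Y$. For the fifth row, the laws of Amp\`ere and Gauss in \eqref{linmax} give
\begin{align*}
\gamma^2\cD\tilde e&=\gamma^2\partial_te+\gamma^2v\dv e-\curl(\gamma^2v\times\tilde e)-\gamma^2(\partial_tg+v\dv g)\\
&=\curl b'+Nz+\rho_ev-nw-\rho_iu+(\rho_i-\rho_e)v-\gamma^2(\partial_tg+v\dv g)\\
&=\curl b'+j_e-j_i-\gamma^2(\partial_tg+v\dv g).
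\end{align*}
For the sixth, $\dv b=0$ gives $\cD b=-\curl(e+v\times b)=-\curl e'-\curl g$.

In $\langle LQ,Q\rangle$, the terms with derivatives cancel after integration by parts, the terms $e'\cdot j_i$ and $e'\cdot j_e$ cancel in pairs, and $(j_e\times Y)\cdot j_e=0$. This holds for an arbitrary list $Q$, so $L$ is skew-adjoint. Each entry of $LQ$ is a form of the same degree as the corresponding entry of $V$. It is a sum of entries of $Q$, their exterior derivatives and their contractions with $Y$. The commutation therefore follows from Section \ref{lie} and Proposition \ref{frame}.
\end{proof}

\subsection{Commuting with the frame}
We will estimate $V$ together with the modified vorticity
\[
\tau:=\sigma-\frac{\rho_i}{n}\Omega.
\]
For $k\geq0$, define the nondecreasing functions
\[
\cN_k(t):=|(V,\tau)|_{k,t},\qquad\cE_k(t):=|G|_{k+1,t}+M_{k+1}\big(\cN_0(t)+|G|_{0,t}\big).
\]
Lemma \ref{tame} shows that
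\begin{equation}\label{errors}
|\cO_{k+1}'(V,\tau)+\cO_{k+1}G|_{0,t}\lesssim\cN_k(t)+\cE_k(t).
\end{equation}
For $k\geq 1$ we also set
\[
\mathcal{A}_k(t):=\int_0^t(\cN_k+\cE_k)^2\,dt'+\cN_{k-1}(t)^2+\cE_k(t)^2.
\]

\begin{proposition}\label{Vest}
For $k\geq1$, we have $|V|_{k,t}^2\lesssim\mathcal{A}_k(t)$.
\end{proposition}
\begin{proof}
For a word $I=(\nu_1,\ldots,\nu_k)$, put $\cL^I=\cL_{Z_{\nu_1}}\cdots\cL_{Z_{\nu_k}}$. This operator belongs to $\cO_k$ by Proposition \ref{frame}. By Lemma \ref{symm},
\[
\Lambda\cL^I(\cD V-F)+L\cL^IQ=0.
\]
Pair this equation with $\cL^IQ$. The second term drops out. Since $\Lambda\cL^IQ=\cL^I(SV)$, where $SV$ is given the degrees of $Q$, we obtain
\begin{equation}\label{identity}
\langle\cL^I(\cD V-F),SV_I\rangle=0,\qquad V_I:=S^{-1}\cL^I(SV).
\end{equation}
We have not divided by $\Lambda$, so \eqref{identity} also holds when $\epsilon\gamma=0$.

The operators $(\partial_t+v\cdot\nabla)S^{-1}\cL^IS$ and $\cL^I\cD$ both belong to $\cO_{k+1}$, and they have the same scalar principal symbol. Their difference thus belongs to $\cO_{k+1}'$. Moreover, $F=\cO_0(V,\tau)+\cO_1G$. Hence
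\[
\cL^I(\cD V-F)=(\partial_t+v\cdot\nabla)V_I+\cO_{k+1}'(V,\tau)+\cO_{k+1}G.
\]
Lemma \ref{transport}, \eqref{identity} and \eqref{errors} now give $\|V_I(t)\|_{L^2}\lesssim\cN_k(t)+\cE_k(t)$. In particular, $|V_I|_{0,t}^2\lesssim\mathcal{A}_k(t)$.

The principal part of $V\mapsto V_I$ is that of $Z_{\nu_1}\cdots Z_{\nu_k}$. Consequently, for $|\alpha|=k$,
\[
\partial^\alpha V=\sum_Ic_{\alpha I}V_I+\cO_k'V,
\]
where the $c_{\alpha I}$ are polynomials in the entries of $Z^{-1}$. They are bounded, and the last term is $O(\cN_{k-1}+\cE_k)$ by \eqref{errors}. Derivatives of order less than $k$ are bounded by $\cN_{k-1}$.
\end{proof}

\section{The ion vorticity estimate}\label{vorticity}
Although $\tau$ involves a derivative of $w$, it can be bounded in the same norm as $V$.

\begin{proposition}\label{tauest}
For $k\geq1$, we have $|\tau|_{k,t}^2\lesssim\mathcal{A}_k(t)$.
\end{proposition}
\begin{proof}
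By \eqref{vecid}, the equation \eqref{linion} can be written as
\[
\partial_tw+\nabla(u\cdot w+h_i'\rho_i)=e+u\times\sigma+w\times\Omega+f.
\]
Taking the curl and using Faraday's law eliminates $e$:
\[
\partial_t\sigma=\curl(u\times\sigma)+\curl(w\times\Omega)+\curl f.
\]
Let $D_u:=\partial_t+u\cdot\nabla$. Since $\dv\sigma=0$, this equation and the ion continuity equation give
\begin{align*}
D_u\sigma&=\Omega\cdot\nabla w-\Omega\dv w+\cO_0(V,\tau)+\curl f,\\
D_u\rho_i&=-n\dv w+\cO_0V.
\end{align*}
The terms with $\dv w$ cancel in $D_u\tau$, so that
\begin{equation}\label{taueq}
D_u\tau=\Omega\cdot\nabla w+\cO_0(V,\tau)+\curl f.
\end{equation}
We take the curl once more. The only term with two derivatives of $w$ is $\Omega\cdot\nabla\curl w$. But $\curl w=\tau+\rho_i\Omega/n-b=\cO_0(V,\tau)$. We arrive at the system
\begin{equation}\label{divcurl}
D_u\curl\tau=\cO_1(V,\tau)+\curl\curl f,\qquad\dv\tau=-\dv(\rho_i\Omega/n)=\cO_1V.
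\end{equation}

Let $|\alpha|=k-1$. The first equation in \eqref{divcurl} yields
\[
D_u\partial^\alpha\curl\tau=\cO_{k+1}'(V,\tau)+\cO_{k+1}G.
\]
By Lemma \ref{transport} and \eqref{errors}, $|\curl\partial^\alpha\tau|_{0,t}^2\lesssim\mathcal{A}_k(t)$. By the second equation and Proposition \ref{Vest}, $\dv\partial^\alpha\tau=\cO_kV$ satisfies the same bound. Since $\|\nabla\psi\|_{L^2}^2=\|\curl\psi\|_{L^2}^2+\|\dv\psi\|_{L^2}^2$ on $\R^3$, so does $\nabla\partial^\alpha\tau$. Finally, \eqref{taueq} gives
\[
\partial_t\partial^\alpha\tau=-u\cdot\nabla\partial^\alpha\tau+\cO_kV+\cO_k'\tau+\cO_kG.
\]
The first two terms have just been estimated, and the last two are covered by \eqref{errors}.
\end{proof}

\section{Proof of the main linear estimate}\label{combine}
We now prove Proposition \ref{apriori}, and with it Theorem \ref{linthm}. Since $(V,\tau)$ is flat, integration in time gives
\[
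\cN_{k-1}(t)^2\lesssim\int_0^t\cN_k^2\,dt'.
\]
Combining this with Propositions \ref{Vest} and \ref{tauest}, we obtain for $k\geq1$
\[
\cN_k(t)^2\lesssim\int_0^t\cN_k^2\,dt'+|G|_{k+1,t}^2+M_{k+1}^2\big(\cN_0(t)^2+|G|_{0,t}^2\big).
\]
If $k=1$, then $M_2\lesssim1$ and the term $\cN_0(t)^2$ is bounded by the integral. Gr\"onwall's inequality gives $\cN_0(t)\leq\cN_1(t)\lesssim|G|_{2,t}$. We insert this in the inequality for general $k$ and apply Gr\"onwall's inequality again, to find
\begin{equation}\label{Nk}
\cN_k(t)\lesssim|G|_{k+1,t}+M_{k+1}|G|_{2,t}.
\end{equation}

It remains to bound $z$ and $e$ without their weights. By Amp\`ere's law,
\[
Nz=\gamma\partial_t(\gamma\tilde e)+\gamma^2\partial_tg-\curl b-\rho_ev+nw+\rho_iu,
\]
so $z=\cO_1(V,G)$. The inertial term in \eqref{linel} is $\epsilon\,\cO_1(\epsilon z)$, so that equation gives $e=\cO_1(V,G)$ as well. By \eqref{recover}, $\partial_t\varphi=\cO_1(V,G)$. Lemma \ref{tame} and \eqref{Nk} then yield
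\[
|\varphi|_{k,t}\lesssim|\partial_t\varphi|_{k,t}\lesssim|(V,G)|_{k+1,t}+M_{k+1}|(V,G)|_{0,t}\lesssim|G|_{k+2,t}+M_{k+2}|G|_{2,t}.
\]
This is \eqref{unweighted}.\qed

\section{The nonlinear flow}\label{nonlinear}
\subsection{Correction of approximate solutions}
All of the nonlinear results are consequences of the following statement.

\begin{proposition}\label{correct}
Let $U^*$ be an admissible state on $[0,T]$. There is a smooth map $\varphi=\varphi(\mu,\bar U,G)\in\cX_0$, defined near $(0,U^*,0)$ in $\R^2\times(U_\infty+\cX)\times\cX_0$, such that $\bar U+\Gamma_\mu\varphi\in\cU$ and
\begin{equation}\label{corrected}
\Phi_\mu(\bar U+\Gamma_\mu\varphi)=\Phi_\mu(\bar U)+G.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] It is the only solution of \eqref{corrected} in a fixed neighborhood of $0\in\cX_0$. In particular, it is even in $\epsilon$ and in $\gamma$, and it vanishes when $G=0$.
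\item[(ii)] If $G$ vanishes on $[0,t]$, then so does $\varphi$.
\item[(iii)] For every $k$ there are $K\geq k$, $\delta>0$ and $C$ with the following property. If $|\mu|+\|\bar U-U^*\|_K+\|G\|_K<\delta$, then $\varphi$ is defined and $\|\Gamma_\mu\varphi\|_k\leq C\|G\|_K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the smooth tame map
\[
\Theta(\mu,\bar U,\varphi):=\big(\mu,\ \bar U,\ \Phi_\mu(\bar U+\Gamma_\mu\varphi)-\Phi_\mu(\bar U)\big)
\]
on the open set where $|\mu|<\delta_0$ and both $\bar U$ and $U:=\bar U+\Gamma_\mu\varphi$ lie in $\cU$. Its third component is flat. The derivative of $\Theta$ is triangular, with diagonal entries $I$, $I$ and $\cP_{\mu,U}$. By Theorem \ref{linthm}, it is invertible and its inverse satisfies tame estimates. The inverse is also continuous. This follows from \eqref{mainlin} and the identity
\[
\cP_1^{-1}G_1-\cP_2^{-1}G_2=\cP_1^{-1}\big(G_1-G_2+(\cP_2-\cP_1)\cP_2^{-1}G_2\big).
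\]
Theorem \ref{NM} at the point $(0,U^*,0)$ now provides $\varphi$ and proves (i). We may take the domain of $\varphi$ to be a ball for one of the norms. Then
\[
\varphi(\mu,\bar U,G)=\int_0^1D_G\varphi(\mu,\bar U,sG)G\,ds.
\]
Each operator $D_G\varphi$ is of the form $\cP_{\mu,U}^{-1}$, which gives (ii). By continuity of $\varphi$, the quantity $M_{k+10}$ associated with these states $U$ is bounded if $K$ is large and $\delta$ is small. Then \eqref{mainlin} gives $\|\varphi\|_{k+2}\leq C\|G\|_{k+8}$, and (iii) follows.
\end{proof}

If $\bar U$ solves \eqref{maxwell}, then so does $\bar U+\Gamma_\mu\varphi$. We obtain such $\bar U$ from \emph{formal solutions}, that is, formal power series in $t$ which satisfy \eqref{maxwell}--\eqref{momentum}. When $\epsilon\gamma\neq0$, data satisfying the last line of \eqref{maxwell} determine a unique formal solution. When $\mu=0$, the same is true of data for \eqref{hall}, by \eqref{ohm}. Formal solutions obey \eqref{complete}. Thus, if $J,E\in\cX$ have the Taylor series prescribed by a formal solution, the function $\bar U$ defined by \eqref{complete} has the Taylor series of that solution. It solves \eqref{maxwell}, and $\Phi_\mu(\bar U)$ is flat.

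\subsection{Proof of Theorem \ref{main}}
We say that a quantity is $O(\eta)$ in a given norm if that norm is at most $C\eta_{k'}(\mu)$ for some $C,k'$ and all small $\mu$. We first claim that for each $j$,
\begin{equation}\label{jets}
U_j^\mu-\partial_t^jU^*(0)=O(\eta)\quad\text{in every norm of }\cH.
\end{equation}
The formal two-fluid solution satisfies
\begin{gather*}
N=n-\gamma^2\dv E,\qquad Nv=nu-\curl B+\gamma^2\partial_tE,\\
E=-v\times B-\nabla h_e(N)-\epsilon^2(\partial_tv+v\cdot\nabla v).
\end{gather*}
For small $\mu$, both initial densities are uniformly bounded below. Since the data are well-prepared, every Taylor coefficient of the terms containing $\epsilon^2$ or $\gamma^2$ is $O(\eta)$. Suppose that the Taylor coefficients of $(n,u,B)$ agree with those of $(n^*,u^*,B^*)$ up to $O(\eta)$ through order $j$. This holds for $j=0$ by hypothesis. Comparing the three identities with \eqref{ohm}, we get the same conclusion for $N$, $v$ and $E$ in turn. The evolution equations for $n$, $u$ and $B$ do not contain $\mu$, and they give the conclusion for $(n,u,B)$ at order $j+1$. This proves \eqref{jets}.

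Fix $k$, and let $K$ be as in Proposition \ref{correct}(iii). We may assume that $K\geq7$. By \eqref{jets} and Lemma \ref{borel}(ii), there are $J,E\in\cX$ with the Taylor series of the formal two-fluid solution and with
\[
\|J-n^*u^*\|_{K+2}+\|E-E^*\|_{K+2}=O(\eta).
\]
Define $\bar U$ by \eqref{complete} with the initial values $n_0^\mu,B_0^\mu$. Then $\|\bar U-U^*\|_{K+1}=O(\eta)$. Since $\Phi_0(U^*)=0$, the flat function $G:=-\Phi_\mu(\bar U)$ satisfies $\|G\|_K=O(\eta)$. For small $\mu$, the state
\[
U^\mu:=\bar U+\Gamma_\mu\varphi(\mu,\bar U,G)
\]
is therefore defined. It solves \eqref{maxwell}--\eqref{momentum} on $[0,T]$, takes the data $U_0^\mu$, and satisfies $\|U^\mu-U^*\|_k=O(\eta)$. Smooth solutions of symmetrizable hyperbolic systems are unique \cite{Maj}, so $U^\mu$ does not depend on $k$.\qed

\subsection{Proof of Theorem \ref{slow}}
Here we let the equation prepare the data during a short interval of negative times. Extend $n^*u^*$ and $E^*$ to $t<0$ within the class $\cX$. Let $\bar U^\mu$ be given by \eqref{complete} with these extensions and with the values $n^*(0),B^*(0)$. Then $\bar U^\mu$ is polynomial in $\gamma^2$, and $\bar U^0=U^*$ on $[0,T]$. By Remark \ref{nearby}, $\bar U^0$ is an admissible state on $[-T_1,T]$ for some $T_1>0$.

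We apply Proposition \ref{correct} to $\bar U^0$ on this interval, so that flatness now refers to $t=-T_1$. Let $\zeta(t)$ be smooth, equal to $0$ near $-T_1$ and equal to $1$ for $t\geq0$. Set
\[
G^\mu:=-\zeta\big(\Phi_\mu(\bar U^\mu)-\Phi_0(\bar U^0)\big),\qquad U^\mu:=\bar U^\mu+\Gamma_\mu\varphi(\mu,\bar U^\mu,G^\mu).
\]
Since $G^0=0$, the state $U^\mu$ is defined for small $\mu$, and $U^0=\bar U^0$. It is smooth in $\mu$ and even in each parameter. On $[0,T]$ we have $\Phi_\mu(U^\mu)=\Phi_0(U^*)=0$. Finally, smoothness and evenness give $\|U^\mu-U^*\|_k=O(\epsilon^2+\gamma^2)$ for every $k$, which implies the assertions about the data.\qed

\subsection{Proof of Proposition \ref{lwp}}
Using Lemma \ref{borel}(ii) and \eqref{complete} with $\mu=0$, choose a solution $\bar U$ of \eqref{maxwell} with the Taylor series of the formal solution. By Remark \ref{nearby}, it is an admissible state on a short time interval, and we apply Proposition \ref{correct} around it. By Lemma \ref{borel}(i), $G_\delta:=-\chi(t/\delta)\Phi_0(\bar U)$ tends to zero in $\cX_0$. For small $\delta$, the state $\bar U+\Gamma_0\varphi(0,\bar U,G_\delta)$ is an admissible solution on $[0,\delta]$ with the given data.

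Let $U$ be an admissible solution and $U'$ another solution with the same data. By continuation, it suffices to show that they agree for a short time. They have the same Taylor series, so $U'=U+\Gamma_0\psi$ with $\psi\in\cX_0$. Put $\psi_\delta=\chi(t/\delta)\psi$ and $G_\delta=\Phi_0(U+\Gamma_0\psi_\delta)$. Both tend to zero in $\cX_0$, and $G_\delta$ vanishes on $[0,\delta]$. By Proposition \ref{correct}(i), $\psi_\delta=\varphi(0,U,G_\delta)$ for small $\delta$. By part (ii), $\psi$ vanishes on $[0,\delta]$.\qed

\subsection{Proof of Theorem \ref{emhd}}
We restrict to states with the given $n$ and with $u=0$, take $J=0$ and $q=0$, and let $\Phi_\mu$ consist of the electron equation only. Then $\rho_i$, $w$, $\theta_i$ and $j_i$ vanish. The last four rows in Lemma \ref{symm} were derived without using \eqref{linion}, and they now form a closed system whose source does not involve $\sigma$. The first block of $S$ disappears. Its positivity was the only use of \eqref{subsonic}.

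Proposition \ref{Vest} therefore holds with $\cN_k=|V|_{k,t}$, and Section \ref{vorticity} is not needed. The arguments of Sections \ref{linear} and \ref{combine}, and those of the present section, apply to the remaining components without change.\qed

\end{document}
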